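\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\title[Gradient Estimates and Convexity of the Entropy]{The Equivalence of Gradient Estimates and Geodesic Convexity of the Entropy for Symmetric Quantum Markov Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{\mathcal{A}}
\def\C{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IT}{\mathbb{T}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\AM}{\mathrm{AM}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\EVI}{\mathrm{EVI}}
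\newcommand{\GE}{\mathrm{GE}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\begin{abstract}
We consider tracially symmetric quantum Markov semigroups on finite von Neumann algebras and their noncommutative transport metrics. Wirth showed that a gradient estimate of Bakry--Émery type implies an evolution variational inequality, which in turn implies geodesic semi-convexity of the entropy, and he asked whether the converse implications hold. We prove the first converse. The second fails as stated, already for a uniformly elliptic diffusion on the torus, but it holds if the geodesics minimize the action and the test elements form a core. After enlarging the test algebra, we obtain the resulting equivalence without the regularity and separability assumptions of the original theorem.
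\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A lower bound on the Ricci curvature of a Riemannian manifold can be expressed through a gradient estimate for the heat semigroup \cite{BE85}, through its contraction in the Wasserstein distance, or through semi-convexity of the entropy along Wasserstein geodesics \cite{RS05}. Ambrosio, Gigli and Savaré \cite{AGS14,AGS15} proved that these descriptions still agree on infinitesimally Hilbertian metric measure spaces. The link between them is the evolution variational inequality (EVI) for the heat flow. Strongly local Dirichlet forms were treated by Ambrosio, Erbar and Savaré \cite{AES16}.

For finite Markov chains the Wasserstein distance is replaced by the metric of Maas and Mielke \cite{Maa11,Mie11}, and the equivalence is due to Erbar--Maas and Erbar--Fathi \cite{EM12,EF18}. For matrix algebras it is due to Carlen--Maas and Datta--Rouzé \cite{CM20,DR20}. These proofs use the Hessian of the entropy on a finite-dimensional manifold. Hornshaw \cite{Hor24} extended the equivalence to AF-algebras by reduction to finite dimensions, which requires a derivation compatible with the finite-dimensional subalgebras. For other infinite-dimensional non-local or noncommutative models, the results we know of lead from a gradient or Bochner estimate to convexity (see \cite{WZ21,EHS26}).

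The general framework was set up by Wirth \cite{Wir18}, who associated a transport metric $\W$ with every quantum Dirichlet form $\E$ admitting a carré du champ. Assume that the trace is a state, that $L^1$ is separable and that the logarithmic mean is \emph{regular} for $\E$. His main result \cite[Theorem 7.12]{Wir18} says that each of the following properties implies the next one.
\begin{itemize}
\item[(W1)] The gradient estimate $\GE(K,\infty)$ holds.
\item[(W2)] The semigroup is an $\EVI_K$ gradient flow of the entropy, the entropy has regular sublevel sets, and $\W$ is non-degenerate.
\item[(W3)] $\W$ is non-degenerate, the domain of the entropy is geodesic, and the entropy is $K$-convex along all of its geodesics.
\end{itemize}
Here regularity of the sublevel sets means that the metric speed of a curve with bounded entropy is the norm of its velocity field. The article ends with the question whether the three properties are equivalent \cite[Remark 7.14]{Wir18}.

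We answer this question. Properties (W1) and (W2) are equivalent, while (W3) is strictly weaker. The metric alone does not always determine the Dirichlet form, and what is missing from (W3) is that geodesics minimize the action. Our main result (Theorem \ref{main}) states that $\GE(K,\infty)$ holds if and only if the test elements form a core for $\E$ and any two densities with finite entropy and finite distance are joined by an action-minimizing curve $(\gamma_r)$ with
\begin{equation*}
\Ent(\gamma_r)\leq(1-r)\Ent(\gamma_0)+r\Ent(\gamma_1)-\frac K2r(1-r)\W(\gamma_0,\gamma_1)^2.
\end{equation*}
For bounded generators and for locally finite graphs, no side conditions are needed (Corollary \ref{cor_bounded}).

We also remove the assumptions of regularity and separability. For this we define $\W$ with the test algebra of the logarithmic mean instead of that of the arithmetic mean. In the setting of \cite[Theorem 7.12]{Wir18} this gives the same metric. Outside of it the change is necessary: there is a graph satisfying $\GE(0,\infty)$ for which the metric of \cite{Wir18} vanishes identically.

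The passage from convexity to the gradient estimate follows the outline of \cite{AGS14}, which compares the derivative of $\W^2$ along the semigroup with the derivative of the entropy along a geodesic. The tools used there, Kantorovich potentials and geodesics with bounded densities, are not available to us. We replace them by two constructions based on convex combinations of curves.

The article is organized as follows. In Section \ref{sec_forms} we prove that the weighted energy of a test element is continuous in the density, which settles \cite[Remark 3.17]{Wir18} for the logarithmic mean. Section \ref{sec_metric} introduces the metric. In Section \ref{sec_flow} we derive the EVI and convexity from the gradient estimate, and in Section \ref{sec_converse} we prove the converse. Section \ref{sec_main} contains the equivalence theorem and the two counterexamples.

\section{Quantum Dirichlet forms and the test algebra}\label{sec_forms}

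In this section we fix the setting, list the results we use from \cite{Wir18}, and prove three approximation results for the test algebra.

Throughout the article $\M$ is a von Neumann algebra with a faithful normal tracial state $\tau$. We write $L^p=L^p(\M,\tau)$, denote the operator norm by $\norm\cdot$, and mark self-adjoint parts by a subscript $h$. The set of densities is $\D=\{\rho\in L^1_+\mid\tau(\rho)=1\}$. Let $P_t=e^{-t\L}$ be a $\tau$-symmetric quantum Markov semigroup and $\E(a)=\norm{\L^{1/2}a}_2^2$ its quantum Dirichlet form. The generator on $L^1$ is also written $\L$, with domain $D(\L^{(1)})$.

By \cite{CS03} there is a closed derivation $\partial$ with $\E(a)=\norm{\partial a}_\H^2$, where $\H$ is a Hilbert space with commuting left and right actions $L$, $R$ of $D(\E)\cap\M$. As in \cite{Wir18}, we assume that $\tau$ is \emph{energy dominant}, that is, $L$ and $R$ extend to normal actions of $\M$. The carré du champ $\Gamma(a)\in L^1_+$ is then given by $\tau(x\Gamma(a))=\langle L(x)\partial a,\partial a\rangle_\H$.

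Let
\begin{equation*}
\theta(s,t)=\int_0^1s^\alpha t^{1-\alpha}\,d\alpha=\frac{s-t}{\log s-\log t}
\end{equation*}
be the logarithmic mean. For $\rho\in L^1_+$ and $a\in D(\E)$ put
\begin{equation*}
\hat\rho=\theta(L(\rho),R(\rho)),\qquad Q_\rho(a)=\norm{\hat\rho^{1/2}\partial a}_\H^2\in[0,\infty].
\end{equation*}
Since $Q_\rho(a+ib)=Q_\rho(a)+Q_\rho(b)$ for self-adjoint $a,b$, we only work with self-adjoint elements, and we write $Q_\rho(a,b)$ for the associated real bilinear form. Let $\C=D(\E)\cap\M_h$.

\begin{definition}[Test elements]
Let $\norm a_\A^2=\sup_{\rho\in\D}Q_\rho(a)$ and $\A=\{a\in\C\mid\norm a_\A<\infty\}$. We call $\A$ a \emph{core} if it is dense in $D(\E)_h$ for the form norm.
\end{definition}

\begin{definition}[Gradient estimate]
Let $K\in\IR$. The form $\E$ satisfies $\GE(K,\infty)$ if
\begin{equation*}
Q_\rho(P_ta)\leq e^{-2Kt}Q_{P_t\rho}(a)\qquad\text{for all }a\in D(\E)_h,\ \rho\in L^1_+,\ t\geq0.
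\end{equation*}
\end{definition}

The next proposition collects \cite[Lemma 7.2]{CS03} and \cite[Lemmas 3.3, 3.14, 3.24, 3.25, 3.27, 5.15, Propositions 3.23, 6.7]{Wir18}. None of these results uses separability or regularity of the mean.

\begin{proposition}\label{facts}
\begin{itemize}
\item[(a)] The map $\rho\mapsto Q_\rho(a)$ is increasing, concave and positively homogeneous. Moreover $Q_1=\E$, $Q_\rho(a)\leq\tau(\rho\Gamma(a))$, and $Q_{g_n(\rho)}(a)\nearrow Q_\rho(a)$ if $0\leq g_n\nearrow\mathrm{id}$.
\item[(b)] If $\rho_n\to\rho$ in $L^1_+$ and $F$ is bounded and continuous, then $F(L(\rho_n),R(\rho_n))\to F(L(\rho),R(\rho))$ strongly.
\item[(c)] If $a\in\C$ and $f$ is $C^1$ on an interval containing the spectrum of $a$, then $f(a)\in\C$ and $\partial f(a)=\tilde f(L(a),R(a))\partial a$, where $\tilde f(s,t)=\frac{f(s)-f(t)}{s-t}$. In particular, for invertible positive $\rho\in\C$,
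\begin{equation}\label{chain}
Q_\rho(a,\log\rho)=\E(a,\rho).
\end{equation}
\item[(d)] $\A+i\A$ is a unital $\ast$-algebra.
\item[(e)] Let $\sigma\in D(\L^{(1)})$ be self-adjoint and let $u,v$ be bounded increasing Lipschitz functions, $v$ being $1$-Lipschitz. Then $u(\sigma),v(\sigma)\in\C$ and $\E(u(\sigma),v(\sigma))\leq\tau(u(\sigma)\L\sigma)$.
\item[(f)] If $\GE(K,\infty)$ holds, then $P_t\M_h\subset\A$ for $t>0$.
\end{itemize}
\end{proposition}

By (f), the gradient estimate implies that $\A$ is a core. By (d), a core $\A$ is $\sigma$-weakly dense in $\M_h$.

The entropy $\Ent(\rho)=\tau(\rho\log\rho)\in[0,\infty]$ is convex on $\D$, has weakly compact sublevel sets in $L^1$, and does not increase along $(P_t)$ \cite[Proposition 5.6, Corollary 5.24, Lemma 7.1]{Wir18}. We write $D(\Ent)$ for the set where it is finite. If $F$ is a convex $C^1$ Lipschitz function and $(\sigma_s)$ is a $C^1$ curve in $L^1_h$, then by \cite[Corollary 5.10]{Wir18} the function $\tau(F(\sigma_s))$ is absolutely continuous and
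\begin{equation}\label{trace_diff}
\frac d{ds}\tau(F(\sigma_s))=\tau(F'(\sigma_s)\dot\sigma_s)\quad\text{a.e.}
\end{equation}
For bounded invertible $\rho\in\D$ we use the relative entropy $\Ent(\eta\Vert\rho)=\Ent(\eta)-\tau(\eta\log\rho)$. It is jointly convex and satisfies Pinsker's inequality $\Ent(\eta\Vert\rho)\geq\frac12\norm{\eta-\rho}_1^2$ (see \cite{OP93}).

Finally let
\begin{equation*}
\Sm=\{x\in\M_h\cap D(\L)\mid\L x\in\M\},\qquad S_\delta=\frac1\delta\int_\delta^{2\delta}P_r\,dr.
\end{equation*}
Since $\L S_\delta=(P_\delta-P_{2\delta})/\delta$, the operator $S_\delta$ maps $L^1$ into $D(\L^{(1)})$ and $\M_h$ into $\Sm$. As $\delta\to0$ it converges to the identity, strongly on $L^1$ and $D(\E)$ and $\sigma$-weakly on $\M$.

\begin{theorem}[Continuity in the density]\label{continuity}
For $a\in\A$ the map $\rho\mapsto Q_\rho(a)$ is norm continuous and weakly upper semicontinuous on $L^1_+$.
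\end{theorem}
\begin{proof}
Let $\rho_n\to\rho_\infty$ in $L^1_+$. For $n\leq\infty$ let $\mu_n$ be the joint spectral measure of $L(\rho_n)$ and $R(\rho_n)$ in the vector $\partial a$, so that $Q_{\rho_n}(a)=\int\theta\,d\mu_n$. Proposition \ref{facts}(b) gives $\int\theta\wedge N\,d\mu_n\to\int\theta\wedge N\,d\mu_\infty$. As $\theta(s,t)\leq s\vee t$, it remains to show that $\int_{\{s\vee t>N\}}\theta\,d\mu_n\to0$ as $N\to\infty$, uniformly in $n$.

Let $\epsilon\in(0,1)$. For $s\geq t$ both $s^\alpha t^{1-\alpha}$ and $\epsilon^{1-\alpha}$ increase with $\alpha$, so Chebyshev's integral inequality gives $\theta(s,\epsilon t)\geq\theta(1,\epsilon)\theta(s,t)$. Let $g(s)=s$ for $s>N$ and $g(s)=\epsilon s$ for $s\leq N$. Then $\theta(g(s),g(t))\geq\theta(1,\epsilon)\theta(s,t)$ whenever $s\vee t>N$. Hence
\begin{equation*}
\theta(1,\epsilon)\int_{\{s\vee t>N\}}\theta\,d\mu_n\leq Q_{g(\rho_n)}(a)\leq\norm a_\A^2\big(\epsilon\tau(\rho_n)+2\tau((\rho_n-N/2)_+)\big).
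\end{equation*}
The functional $\rho\mapsto\tau((\rho-N/2)_+)$ is $1$-Lipschitz on $L^1_h$, so the last term tends to $0$ as $N\to\infty$, uniformly in $n$. Since $\epsilon/\theta(1,\epsilon)\to0$ as $\epsilon\to0$, continuity follows. A continuous concave function on a closed convex set is weakly upper semicontinuous.
\end{proof}

\begin{lemma}\label{stability}
Let $\rho\in\M_+$ be invertible, $g\in\A$ and $\epsilon>0$. If $\eta\in L^1_+$ is sufficiently close to $\rho$ in $L^1$, then for all $a\in\A$,
\begin{equation*}
\abs{Q_\eta(a,g)-Q_\rho(a,g)}\leq\epsilon\big(Q_\eta(a)^{1/2}+Q_\rho(a)^{1/2}\big).
\end{equation*}
\end{lemma}
\begin{proof}
Let $\eta_n\to\rho$ and $\zeta_n=\eta_n\wedge\norm\rho$. Then $\zeta_n\to\rho$ in $L^1$, because $\norm{\eta_n-\zeta_n}_1\leq\norm{\eta_n-\rho}_1$. The Cauchy--Schwarz inequality for the positive form $Q_{\eta_n}-Q_{\zeta_n}$ and for the inner product of $\H$ gives
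\begin{align*}
\abs{Q_{\eta_n}(a,g)-Q_{\zeta_n}(a,g)}&\leq Q_{\eta_n}(a)^{1/2}\big(Q_{\eta_n}(g)-Q_{\zeta_n}(g)\big)^{1/2},\\
\abs{Q_{\zeta_n}(a,g)-Q_\rho(a,g)}&\leq\norm{\rho^{-1}}^{1/2}Q_\rho(a)^{1/2}\norm{(\hat\zeta_n-\hat\rho)\partial g}_\H.
\end{align*}
The last factors do not depend on $a$. They tend to $0$ by Theorem \ref{continuity} and Proposition \ref{facts}(b).
\end{proof}

\begin{lemma}\label{bounded_approx}
If $\A$ is a core, then every $u\in\C$ is the limit in form norm of elements $u_n\in\A$ with $\norm{u_n}\leq\norm u+2$.
\end{lemma}
\begin{proof}
Let $a_n\in\A$ converge to $u$ in form norm. Take $f\in C^1(\IR)$ with $\abs{f'}\leq1$, $\abs f\leq\norm u+1$ and $f=\mathrm{id}$ on $[-\norm u,\norm u]$. Then $f(a_n)\to u$ in $L^2$ and $\E(f(a_n))\leq\E(a_n)\to\E(u)$, so $f(a_n)\to u$ in form norm. Choose a real polynomial $p_n$ within $1/n$ of $f$ in $C^1([-\norm{a_n},\norm{a_n}])$. By Proposition \ref{facts}(c) and (d), $u_n=p_n(a_n)$ has the required properties.
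\end{proof}

\section{The transport metric}\label{sec_metric}

In this section we define $\W$ by testing the continuity equation against $\A$. We derive its basic properties from a dual formula for the action and then recall the metric notions used later.

\begin{definition}[Admissible curves and $\W$]
A curve $(\rho_t)_{t\in I}$ in $\D$, defined on a compact interval, is \emph{admissible} if it is Bochner measurable in $L^1$ and there is $c\in L^2_+(I)$ with
\begin{equation*}
\abs{\tau(a(\rho_t-\rho_s))}\leq\int_s^tc(r)Q_{\rho_r}(a)^{1/2}\,dr\qquad\text{for all }a\in\A,\ s<t.
\end{equation*}
The least such $c$, which exists by the next lemma, is denoted by $\norm{D\rho_t}$. The distance $\W(\rho,\sigma)\in[0,\infty]$ is the infimum of $\int_I\norm{D\rho_t}\,dt$ over all admissible curves from $\rho$ to $\sigma$.
\end{definition}

\begin{remark}\label{comparison}
In \cite{Wir18} the test elements are taken from the smaller algebra $\A_\AM$ of those $a\in D(\E)\cap\M$ with $\Gamma(a),\Gamma(a^\ast)\in\M$. The logarithmic mean is called regular if $\A_\AM$ is dense in $\A+i\A$ in a suitable weak sense \cite[Definition 6.10]{Wir18}. In that case both algebras give the same continuity equation \cite[Remark 4.5, Lemma 6.11]{Wir18}. If moreover $L^1$ is separable and $\A_\AM$ is $\sigma$-weakly dense, measurability is automatic \cite[Lemma 4.32]{Wir18}. This density follows from the gradient estimate and also from non-degeneracy of the metric. So in the setting of \cite[Theorem 7.12]{Wir18}, the properties (W1)--(W3) mean the same for both definitions.
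\end{remark}

The \emph{action} of a measurable curve in $\D$ is
\begin{equation}\label{action}
\Act(\rho)=\sup\sum_i\Big(2\tau(a_i(\rho_{t_i}-\rho_{t_{i-1}}))-\int_{t_{i-1}}^{t_i}Q_{\rho_r}(a_i)\,dr\Big),
\end{equation}
where the supremum runs over all finite partitions $(t_i)$ of $I$ and all $a_i\in\A$.

\begin{lemma}\label{dual}
A measurable curve is admissible if and only if its action is finite, and then $\Act(\rho)=\int_I\norm{D\rho_t}^2\,dt$. The action is convex, and it is sequentially lower semicontinuous for pointwise weak convergence in $L^1$.
\end{lemma}
\begin{proof}
If the curve is admissible with bound $c$, then $\Act(\rho)\leq\int c^2$, because $2cx-x^2\leq c^2$.

Conversely, let $\Act(\rho)<\infty$ and $f_a(t)=\tau(a\rho_t)$. For disjoint intervals $(s_j,t_j)$, test \eqref{action} with $\pm\lambda a$ on these intervals and $0$ elsewhere. This gives
\begin{equation*}
2\lambda\sum_j\abs{f_a(t_j)-f_a(s_j)}\leq\Act(\rho)+\lambda^2\norm a_\A^2\sum_j(t_j-s_j)
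\end{equation*}
for all $\lambda>0$, so $f_a$ is absolutely continuous. Let $h_a(t)=2f_a'(t)-Q_{\rho_t}(a)$. Given $a_1,\dots,a_m$, choose the best $a_j$ on each interval of a partition and let the mesh tend to $0$. We get $\int\max_jh_{a_j}\leq\Act(\rho)$. Hence the essential supremum $c^2$ of the family $(h_a)$ satisfies $\int c^2\leq\Act(\rho)$. Replacing $a$ by its rational multiples gives $\abs{f_a'}\leq c\,Q_{\rho_t}(a)^{1/2}$ a.e. Every other bound $\tilde c$ satisfies $\tilde c^2\geq h_a$ a.e., so $c$ is the least one.

Each sum in \eqref{action} is convex in the curve. It is lower semicontinuous by Theorem \ref{continuity} and Fatou's lemma. Pointwise weak limits of sequences of measurable curves are measurable by Pettis' theorem.
\end{proof}

\begin{lemma}\label{W_basic}
Let $\rho,\sigma\in\D$.
\begin{itemize}
\item[(a)] $\W(\rho,\sigma)^2$ is the infimum of the actions of curves on $[0,1]$ from $\rho$ to $\sigma$. In particular, $\W^2$ is jointly convex.
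\item[(b)] $\abs{\tau(a(\rho-\sigma))}\leq\norm a_\A\W(\rho,\sigma)$ for $a\in\A$.
\item[(c)] If $\rho,\sigma\geq\kappa\omega$ with $\kappa>0$ and $\omega\in L^1_+$, then
\begin{equation*}
\W(\rho,\sigma)\leq\kappa^{-1/2}\sup\{\tau(a(\rho-\sigma))\mid a\in\A,\ Q_\omega(a)\leq1\}.
\end{equation*}
\item[(d)] If $\ell>\W(\rho,\sigma)$, there is a curve $(\rho_s)\in C^1([0,1];L^1)$ in $\D$ from $\rho$ to $\sigma$ with
\begin{equation}\label{speed}
\tau(a\dot\rho_s)\leq\ell\,Q_{\rho_s}(a)^{1/2}\qquad\text{for all }a\in\A,\ s\in[0,1].
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
Part (b) is immediate, and (c) follows by linear interpolation. Let $\W(\rho,\sigma)<\ell'<\ell$. Reparametrizing an almost shortest curve by the primitive of $\norm{D\rho_t}+\epsilon$ gives a curve on $[0,1]$ with $\norm{D\rho_t}\leq\ell'$. Together with the Cauchy--Schwarz inequality this proves (a).

Extend this curve by constants to $\IR$. Then $2\frac d{dt}\tau(a\rho_t)\leq\ell'^2+Q_{\rho_t}(a)$ a.e. By Jensen's inequality for the continuous concave map $\rho\mapsto Q_\rho(a)$, the convolution of the curve with a mollifier supported in $(-\epsilon,\epsilon)$ satisfies the same inequality everywhere. Scaling $a$ gives \eqref{speed} with $\ell'$ on $[-\epsilon,1+\epsilon]$, and rescaling this interval proves (d).
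\end{proof}

\begin{lemma}[Compactness]\label{compact}
Let $\A$ be $\sigma$-weakly dense in $\M_h$. Every sequence of curves $(\gamma^n)$ on $[0,1]$ with uniformly bounded action and entropy has a subsequence that converges pointwise weakly in $L^1$.
\end{lemma}
\begin{proof}
By weak compactness of the sublevel sets, a subsequence converges weakly at all rational times. Since $\abs{\tau(a(\gamma^n_t-\gamma^n_s))}^2\leq\norm a_\A^2\abs{t-s}\Act(\gamma^n)$, the numbers $\tau(a\gamma^n_t)$ converge along it for all $t$ and $a\in\A$. As $\A$ separates the points of $L^1_h$, there is only one weak limit point for each $t$.
\end{proof}

If $\A$ is $\sigma$-weakly dense, then $\W$ is non-degenerate by Lemma \ref{W_basic}(b). Moreover, $\W$-convergent sequences with bounded entropy then converge weakly, so $\Ent$ is $\W$-lower semicontinuous.

We say that $\Ent$ is \emph{$K$-convex along} a curve $(\gamma_r)_{r\in[0,1]}$ if for all $r$,
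\begin{equation}\label{convex}
\Ent(\gamma_r)\leq(1-r)\Ent(\gamma_0)+r\Ent(\gamma_1)-\frac K2r(1-r)\W(\gamma_0,\gamma_1)^2.
\end{equation}
The space $(D(\Ent),\W)$ is \emph{geodesic} if any two of its points at finite distance are joined by a constant speed geodesic in $D(\Ent)$. The entropy is \emph{strongly geodesically $K$-convex} if \eqref{convex} holds for all these geodesics. It has \emph{regular sublevel sets} if every $2$-absolutely continuous curve in $(\D,\W)$ with bounded entropy is admissible and $\norm{D\rho_t}$ equals its metric speed $\abs{\dot\rho_t}_\W$ a.e.

The semigroup is an \emph{$\EVI_K$ gradient flow} of $\Ent$ if the maps $P_t$ are $\W$-continuous on $D(\Ent)$, the trajectories in $D(\Ent)$ are locally absolutely continuous, and
\begin{equation}\label{EVI}
\frac12\frac{d^+}{dt}\W(P_t\rho,\sigma)^2+\frac K2\W(P_t\rho,\sigma)^2+\Ent(P_t\rho)\leq\Ent(\sigma)
\end{equation}
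for all $t\geq0$ and all $\rho,\sigma\in D(\Ent)$ at finite distance. Here $\frac{d^+}{dt}$ is the upper right derivative.

\begin{definition}[Optimal curves]
An admissible curve $(\gamma_r)_{r\in[0,1]}$ is \emph{optimal} if $\Act(\gamma)=\W(\gamma_0,\gamma_1)^2$. The entropy is \emph{$K$-convex along optimal curves} if any two points of $D(\Ent)$ at finite distance are joined by at least one optimal curve satisfying \eqref{convex}.
\end{definition}

An optimal curve has $\norm{D\gamma_r}=\W(\gamma_0,\gamma_1)$ a.e., so it is a constant speed geodesic. The next proof is that of \cite[Proposition 7.5]{Wir18}.

\begin{lemma}\label{regular}
If $\A$ is a core and $\Ent$ is $K$-convex along optimal curves, then $\Ent$ has regular sublevel sets.
\end{lemma}
\begin{proof}
Let $(\rho_t)_{t\in[0,1]}$ be $2$-absolutely continuous with bounded entropy. Join consecutive points $\rho_{j/n}$ by optimal curves satisfying \eqref{convex}, and let $\gamma^n$ be their concatenation. The curves $\gamma^n$ have uniformly bounded entropy, $\Act(\gamma^n)\leq\int\abs{\dot\rho_t}_\W^2\,dt$, and $\W(\gamma^n_t,\rho_t)\to0$. By Lemmas \ref{compact} and \ref{W_basic}(b), a subsequence converges pointwise weakly to $\rho$. Hence $\rho$ is admissible with $\int\norm{D\rho_t}^2\,dt\leq\int\abs{\dot\rho_t}_\W^2\,dt$. The inequality $\abs{\dot\rho_t}_\W\leq\norm{D\rho_t}$ always holds.
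\end{proof}

\section{Gradient flow of the entropy}\label{sec_flow}

In this section we derive the EVI and the convexity of the entropy from the gradient estimate. As in \cite{DS08,Wir18}, we deform a curve $(\rho_s)$ into $(P_{st}\rho_s)$. Formula \eqref{action} lets us work with truncated logarithms throughout, so no bounds on the Fisher information are needed.

Throughout this section we assume $\GE(K,\infty)$ and write
\begin{equation*}
\kappa_\delta=e^{4\abs K\delta},\qquad C(t)=\int_0^1e^{-2Kst}\,ds=1-Kt+O(t^2).
\end{equation*}
Since $P_t\A\subset\A$, the gradient estimate shows that $P_t$ maps admissible curves to admissible curves, with $\norm{DP_t\rho_s}\leq e^{-Kt}\norm{D\rho_s}$. In particular,
\begin{equation}\label{contraction}
\W(P_t\rho,P_t\sigma)\leq e^{-Kt}\W(\rho,\sigma).
\end{equation}

\begin{lemma}\label{mollify}
We have $S_\delta\M_h\subset\A\cap\Sm$, and $Q_\rho(S_\delta a)\leq\kappa_\delta Q_{S_\delta\rho}(a)$ for $a\in D(\E)_h$ and $\rho\in L^1_+$.
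\end{lemma}
\begin{proof}
The inclusion follows from Proposition \ref{facts}(f). Let $\rho$ be bounded. Then $Q_\rho$ is convex and continuous on $D(\E)_h$, and $\eta\mapsto Q_\eta(a)$ is concave and $L^1$-continuous on $\{0\leq\eta\leq\norm\rho\}$. Jensen's inequality gives
\begin{equation*}
Q_\rho(S_\delta a)\leq\frac1\delta\int_\delta^{2\delta}Q_\rho(P_ra)\,dr\leq\frac{\kappa_\delta}\delta\int_\delta^{2\delta}Q_{P_r\rho}(a)\,dr\leq\kappa_\delta Q_{S_\delta\rho}(a).
\end{equation*}
For general $\rho$ apply this to $\rho\wedge n$ and use Proposition \ref{facts}(a).
\end{proof}

\begin{proposition}[Action estimate]\label{action_estimate}
Let $(\rho_s)\in C^1([0,1];L^1)$ be a curve in $\D$ satisfying \eqref{speed}, with $\rho_0\in D(\Ent)$. Then for $t>0$,
\begin{equation*}
\Act\big((P_{st}\rho_s)_s\big)+2t\,\Ent(P_t\rho_1)\leq2t\,\Ent(\rho_0)+C(t)\ell^2.
\end{equation*}
\end{proposition}
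\begin{proof}
\emph{Step 1: Regularization.} For $\delta\in(0,1)$ let $\sigma_s=(1-\delta)P_{st}S_\delta\rho_s+\delta$. This is a $C^1$ curve in $L^1$ with $\sigma_s\in D(\L^{(1)})$, $\sigma_s\geq\delta$ and
\begin{equation*}
\dot\sigma_s=\nu_s-t\L\sigma_s,\qquad\nu_s=(1-\delta)P_{st}S_\delta\dot\rho_s.
\end{equation*}
For $b\in\C$ apply \eqref{speed} to $S_\delta P_{st}b\in\A$. Lemma \ref{mollify} and the gradient estimate give $\tau(b\nu_s)\leq\ell\kappa_\delta^{1/2}e^{-Kst}Q_{\sigma_s}(b)^{1/2}$. Hence
\begin{equation}\label{nu_bound}
2\tau(b\nu_s)\leq\kappa_\delta e^{-2Kst}\ell^2+Q_{\sigma_s}(b).
\end{equation}

\emph{Step 2: Truncation.} Fix a concave $C^1$ function $g$ on $[0,\infty)$ that is the identity on $[0,1]$ and constant on $[2,\infty)$. Put $g_k(x)=kg(x/k)$ and $f_k=\log\circ g_k$. Then $g_k\nearrow\mathrm{id}$, $0\leq f_k'(x)\leq1/x$, and $g_k\circ g_n=g_k$ for $n\geq2k$. In particular $0\leq\theta\tilde f_k\leq1$.

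For fixed $s$ write $\sigma=\sigma_s$, $\sigma^k=g_k(\sigma)$ and $h_k=\log\sigma^k$. By Proposition \ref{facts}(e), $\sigma^k,h_k\in\C$. For $n\geq2k$ we have $h_k=f_k(\sigma^n)$, so Proposition \ref{facts}(c) and (e) give
\begin{equation*}
Q_{\sigma^n}(h_k)=\langle(\theta\tilde f_k^2)(L(\sigma^n),R(\sigma^n))\partial\sigma^n,\partial\sigma^n\rangle_\H\leq\E(h_k,\sigma^n)\leq\tau(h_k\L\sigma).
\end{equation*}
Letting $n\to\infty$ yields $Q_\sigma(h_k)\leq\tau(h_k\L\sigma)$.

\emph{Step 3: The pointwise estimate.} Let $a\in\A\cap\Sm$. By \eqref{chain} we have $Q_{\sigma^k}(a,h_k)=\tau(\sigma^k\L a)$. As $Q_\sigma-Q_{\sigma^k}$ is a positive form,
\begin{equation*}
2tQ_\sigma(a,h_k)\leq2t\tau(\sigma^k\L a)+Q_\sigma(a)-Q_{\sigma^k}(a)+t^2Q_\sigma(h_k).
\end{equation*}
For $b=a+th_k$, this and Step 2 give $Q_\sigma(b)\leq Q_\sigma(a)+2t\tau(b\L\sigma)+R_k$, where
\begin{equation*}
R_k=2t\tau((\sigma^k-\sigma)\L a)+Q_\sigma(a)-Q_{\sigma^k}(a).
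\end{equation*}
Inserting this into \eqref{nu_bound}, we obtain
\begin{equation}\label{pointwise}
2\tau(a\dot\sigma_s)-Q_{\sigma_s}(a)+2t\tau(f_k(\sigma_s)\dot\sigma_s)\leq\kappa_\delta e^{-2Kst}\ell^2+R_k.
\end{equation}
For each $s$ we have $R_k\to0$, and $\abs{R_k}\leq2t\norm{\L a}+\norm a_\A^2$.

\emph{Step 4: Passing to the limit.} Let $F_k$ be the primitive of $1+f_k$ on $[\delta,\infty)$ that equals $x\log x$ on $[\delta,k]$, extended affinely to the left. Then $F_k(x)\nearrow x\log x$ for $x\geq\delta$. By \eqref{trace_diff} and $\tau(\dot\sigma_s)=0$, the last term on the left of \eqref{pointwise} is $2t\frac d{ds}\tau(F_k(\sigma_s))$. Take a partition $(s_i)$ and elements $a_i\in\A\cap\Sm$, integrate \eqref{pointwise}, and let $k\to\infty$. As $\Ent(\sigma_0)\leq\Ent(\rho_0)$, we get
\begin{equation*}
\sum_i\Big(2\tau(a_i(\sigma_{s_i}-\sigma_{s_{i-1}}))-\int_{s_{i-1}}^{s_i}Q_{\sigma_s}(a_i)\,ds\Big)+2t\,\Ent(\sigma_1)\leq2t\,\Ent(\rho_0)+\kappa_\delta C(t)\ell^2.
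\end{equation*}
As $\delta\to0$ we have $\sigma_s\to P_{st}\rho_s$ in $L^1$. By Theorem \ref{continuity} and lower semicontinuity of $\Ent$, the inequality holds with $\sigma_s=P_{st}\rho_s$ and $1$ in place of $\kappa_\delta$.

Finally, for arbitrary $a_i\in\A$ apply it to $S_\epsilon a_i$ and let $\epsilon\to0$. This is possible because $Q_\eta(S_\epsilon a_i)\leq\kappa_\epsilon Q_{S_\epsilon\eta}(a_i)\to Q_\eta(a_i)$ boundedly for $\eta\in\D$. Now take the supremum.
\end{proof}

\begin{theorem}\label{forward}
If $\E$ satisfies $\GE(K,\infty)$, then $(P_t)$ is an $\EVI_K$ gradient flow of $\Ent$. Moreover, $\Ent$ is strongly geodesically $K$-convex and $K$-convex along optimal curves.
\end{theorem}
\begin{proof}
Proposition \ref{action_estimate} and Lemma \ref{W_basic} give
\begin{equation}\label{EVI_int}
\W(\sigma,P_t\rho)^2+2t\,\Ent(P_t\rho)\leq2t\,\Ent(\sigma)+C(t)\W(\sigma,\rho)^2
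\end{equation}
for $\sigma\in D(\Ent)$ and $\rho\in\D$ at finite distance. Subtract $\W(\sigma,\rho)^2$, divide by $2t$ and let $t\to0$. This gives \eqref{EVI} at $t=0$, and hence for all $t$ by the semigroup property. For $\rho\in D(\Ent)$ and $s<t$, \eqref{EVI_int} also gives
\begin{equation*}
\W(P_s\rho,P_t\rho)^2\leq2(t-s)\big(\Ent(P_s\rho)-\Ent(P_t\rho)\big),
\end{equation*}
so the trajectories are locally absolutely continuous. The maps $P_t$ are continuous by \eqref{contraction}.

For convexity we argue as in \cite[Theorem 3.2]{DS08}. Let $\rho_0,\rho_1\in D(\Ent)$ with $d=\W(\rho_0,\rho_1)<\infty$, and let $(\gamma_r)$ be an $\ell$-Lipschitz curve joining them. Apply \eqref{EVI_int} to $(\rho_0,\gamma_r)$ and $(\rho_1,\gamma_r)$ and add with weights $1-r$ and $r$. Since $(1-r)\W(\rho_0,\eta)^2+r\W(\rho_1,\eta)^2\geq r(1-r)d^2$ for all $\eta$,
\begin{equation}\label{approx_convex}
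\Ent(P_t\gamma_r)\leq(1-r)\Ent(\rho_0)+r\Ent(\rho_1)+r(1-r)\frac{C(t)\ell^2-d^2}{2t}.
\end{equation}
For a geodesic we may take $\ell=d$, and $t\to0$ gives \eqref{convex}.

To find an optimal curve, take $\gamma^n$ from Lemma \ref{W_basic}(d) with $\ell_n=d+n^{-2}$. The curves $P_{1/n}\gamma^n$ have action at most $e^{-2K/n}\ell_n^2$, and by \eqref{approx_convex} their entropy is uniformly bounded. By Lemmas \ref{compact} and \ref{dual}, a subsequence converges to an optimal curve from $\rho_0$ to $\rho_1$. Letting $n\to\infty$ in \eqref{approx_convex} shows that it satisfies \eqref{convex}.
\end{proof}

\section{From geodesic convexity to the gradient estimate}\label{sec_converse}

In this section we reverse the implications of Theorem \ref{forward}. We first obtain the EVI for smooth initial data from convexity, and then the gradient estimate from the EVI.

Let $\D_0$ be the set of invertible densities in $\Sm$. It is invariant under $(P_t)$. For $\rho\in\D_0$ we write
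\begin{equation*}
\bar\rho_t=\frac1t\int_0^tP_r\rho\,dr,\qquad\nu_t=\frac{\rho-P_t\rho}t=\L\bar\rho_t.
\end{equation*}
Then
\begin{equation}\label{nu}
\norm{\nu_t}\leq\norm{\L\rho},\qquad\tau(a\nu_t)=\E(a,\bar\rho_t),\qquad\lim_{t\to0}\E(\bar\rho_t-\rho)=0.
\end{equation}
As $\E(\bar\rho_t)\leq\E(\rho)$, Lemma \ref{W_basic}(c) shows that $t\mapsto P_t\rho$ is Lipschitz with respect to $\W$.

\subsection{The derivative of the entropy along optimal curves}

In this subsection we assume that $\A$ is a core and that $\Ent$ is $K$-convex along optimal curves.

\begin{lemma}\label{start}
Let $\rho\in\D$ be bounded and invertible, $\sigma\in D(\Ent)$ and $\ell=\W(\rho,\sigma)<\infty$. Let $(\gamma_r)$ be an optimal curve from $\rho$ to $\sigma$ satisfying \eqref{convex}. Then $\gamma_r\to\rho$ in $L^1$ as $r\to0$. If $\log\rho\in\A$, then
\begin{equation}\label{HWI}
\Ent(\rho)-\Ent(\sigma)\leq\ell\,Q_\rho(\log\rho)^{1/2}-\frac K2\ell^2.
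\end{equation}
\end{lemma}
\begin{proof}
The curve has bounded entropy, so $\gamma_r\to\rho$ weakly. By \eqref{convex} we have $\limsup_{r\to0}\Ent(\gamma_r)\leq\Ent(\rho)$. Hence $\Ent(\gamma_r\Vert\rho)\to0$, and Pinsker's inequality gives norm convergence. Next, \eqref{convex} yields
\begin{equation}\label{slope}
\frac{\Ent(\gamma_s\Vert\rho)+\tau((\gamma_s-\rho)\log\rho)}s=\frac{\Ent(\gamma_s)-\Ent(\rho)}s\leq\Ent(\sigma)-\Ent(\rho)-\frac K2(1-s)\ell^2.
\end{equation}
If $\log\rho\in\A$, the left side is at least $-\frac\ell s\int_0^sQ_{\gamma_r}(\log\rho)^{1/2}\,dr$. Let $s\to0$ and use Theorem \ref{continuity}.
\end{proof}

Inequality \eqref{HWI} is the HWI inequality of \cite{OV00}. In general $\log\rho$ is not a test element, and we have no bound on the densities $\gamma_r$. The next lemma shows that the relative entropy in \eqref{slope} absorbs the error made in replacing $\log\rho$ by a test element.

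\begin{lemma}\label{entropic_test}
For each $M\geq1$ there is a constant $C_M$ with the following property. If $\rho\in\D$ is invertible, $u\in\C$, $\norm\rho,\norm u\leq M$, and $\eta\in D(\Ent)$ has finite distance from $\rho$, then
\begin{equation*}
\tau(u(\rho-\eta))\leq\Ent(\eta\Vert\rho)+C_M\E(u)^{1/2}\W(\rho,\eta)+\frac{\abs K}2\W(\rho,\eta)^2.
\end{equation*}
\end{lemma}
\begin{proof}
By Lemma \ref{bounded_approx} it suffices to treat $u\in\A$ with $\norm u\leq M'=M+2$. Let $\omega=e^u/\tau(e^u)$, so that $e^{-2M'}\leq\omega\leq e^{2M'}$ and $\log\omega\in\A$. With $\lambda=e^{-2M'}/(2M)$ we can write $\omega=\lambda\rho+(1-\lambda)\omega'$ for a bounded invertible density $\omega'$. Let
\begin{equation*}
\eta'=\lambda\eta+(1-\lambda)\omega'=\omega+\lambda(\eta-\rho).
\end{equation*}
Joint convexity of $\W^2$ and of the relative entropy gives $\W(\omega,\eta')\leq\lambda^{1/2}\W(\rho,\eta)$ and $\Ent(\eta'\Vert\omega)\leq\lambda\Ent(\eta\Vert\rho)$. By \eqref{HWI} for the pair $(\omega,\eta')$,
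\begin{align*}
\lambda\tau(u(\rho-\eta))&=\Ent(\eta'\Vert\omega)+\Ent(\omega)-\Ent(\eta')\\
&\leq\lambda\Ent(\eta\Vert\rho)+\lambda^{1/2}e^{M'}\E(u)^{1/2}\W(\rho,\eta)+\lambda\frac{\abs K}2\W(\rho,\eta)^2.
\end{align*}
Divide by $\lambda$.
\end{proof}

\subsection{The derivative of the distance along the semigroup}

The next lemma is a first variation inequality. We perturb an optimal curve near its starting point, and we keep a small fraction of the mass at $\rho$ to carry the additional flux.

\begin{lemma}\label{first_variation}
Let $\rho\in\D_0$, and let $(\gamma_r)$ be an optimal curve of length $\ell$ from $\rho$ to $\sigma$ with $\gamma_r\to\rho$ in $L^1$ as $r\to0$. Let $\epsilon>0$ and $g\in\A$ with $Q_\rho(\log\rho-g)^{1/2}\leq\epsilon/3$. Then for all sufficiently small $s>0$,
\begin{equation*}
\frac12\frac{d^+}{dt}\Big|_{t=0}\W(P_t\rho,\sigma)^2\leq\frac{\tau(g(\gamma_s-\rho))}s+\frac32\epsilon(1+\ell^2).
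\end{equation*}
\end{lemma}
\begin{proof}
Fix $s\leq1/2$ so small that $2s\norm{\L\rho}\norm{\rho^{-1}}\leq\epsilon$ and that Lemma \ref{stability} holds with $\epsilon/3$ for all $\eta=\gamma_r$, $r\leq s$. By \eqref{nu} and \eqref{chain},
\begin{equation*}
\tau(a\nu_t)=Q_\rho(a,g)+Q_\rho(a,\log\rho-g)+\E(a,\bar\rho_t-\rho).
\end{equation*}
Therefore, for all small $t$, all $r\leq s$ and all $a\in\A$,
\begin{equation}\label{flux}
\tau(a\nu_t)\leq Q_{\gamma_r}(a,g)+\epsilon\big(Q_\rho(a)^{1/2}+Q_{\gamma_r}(a)^{1/2}\big).
\end{equation}
Put $\mu=t/s$ and $\lambda=\epsilon\mu$, with $t$ so small that $\lambda<1/2$. Define
\begin{equation*}
\beta_r=\begin{cases}(1-\lambda)\gamma_r+\lambda\rho-(1-r/s)\,t\nu_t&\text{if }0\leq r\leq s,\\
(1-\lambda)\gamma_r+\lambda\gamma_{(r-s)/(1-s)}&\text{if }s\leq r\leq1.\end{cases}
\end{equation*}
The choice of $s$ gives $t\nu_t\leq\frac\lambda2\rho$, so $\beta_r\geq(1-\lambda)\gamma_r+\frac\lambda2\rho$ on $[0,s]$. Thus $\beta$ is a curve in $\D$ from $P_t\rho$ to $\sigma$. By convexity, its action on $[s,1]$ is at most
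\begin{equation}\label{tail}
(1-\lambda)(1-s)\ell^2+\frac{\lambda\ell^2}{1-s}\leq(1-s)\ell^2+3\epsilon t\ell^2.
\end{equation}

Now consider $r\in[0,s]$, and write $f_a(r)=\tau(a\gamma_r)$ and $Q=Q_{\gamma_r}$. We have
\begin{equation*}
\frac d{dr}\tau(a\beta_r)=(1-\lambda)f_a'+\mu\tau(a\nu_t),\qquad Q_{\beta_r}\geq(1-\lambda)Q+\frac\lambda2Q_\rho.
\end{equation*}
Use \eqref{flux} together with $2x-x^2/2\leq2$ and $2x\leq1+x^2$. With $\kappa=1-2\lambda$ this gives
\begin{equation*}
2\frac d{dr}\tau(a\beta_r)-Q_{\beta_r}(a)\leq2(1-\lambda)f_a'-\kappa Q(a)+2\mu Q(a,g)+3\lambda.
\end{equation*}
For $b=(\kappa a-\mu g)/(1-\lambda)\in\A$ the right side equals
\begin{equation*}
\frac{(1-\lambda)^2}\kappa\big(2f_b'-Q(b)\big)+\frac{2(1-\lambda)\mu}\kappa f_g'+\frac{\mu^2}\kappa Q(g)+3\lambda.
\end{equation*}
Since $2f_b'-Q(b)\leq\ell^2$ a.e., we obtain an upper bound that does not depend on $a$. Note that $(1-\lambda)^2/\kappa=1+O(t^2)$. By \eqref{action}, the action of $\beta$ on $[0,s]$ is at most
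\begin{equation*}
s\ell^2+\frac{2t}s\tau(g(\gamma_s-\rho))+3\epsilon t+O(t^2).
\end{equation*}
Adding \eqref{tail} gives a bound for $\W(P_t\rho,\sigma)^2$. Subtract $\ell^2$, divide by $2t$ and let $t\to0$.
\end{proof}

\begin{proposition}\label{convex_EVI}
If $\A$ is a core and $\Ent$ is $K$-convex along optimal curves, then \eqref{EVI} holds for all $\rho\in\D_0$ and $\sigma\in D(\Ent)$ at finite distance.
\end{proposition}
\begin{proof}
It suffices to consider $t=0$. Let $\ell$ and $(\gamma_r)$ be as in Lemma \ref{start}, and let $\epsilon>0$. By Lemma \ref{bounded_approx} there is $g\in\A$ with $\norm g\leq\norm{\log\rho}+2$ such that $u=\log\rho-g$ satisfies $Q_\rho(u)^{1/2}\leq\epsilon/3$ and $\E(u)^{1/2}\leq\epsilon$. Apply Lemma \ref{entropic_test} with $\eta=\gamma_s$ and $M=\norm\rho+2\norm{\log\rho}+2$, which does not depend on $\epsilon$. Together with \eqref{slope} it gives
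\begin{equation*}
\frac{\tau(g(\gamma_s-\rho))}s\leq\Ent(\sigma)-\Ent(\rho)-\frac K2(1-s)\ell^2+C_M\epsilon\ell+\frac{\abs K}2s\ell^2.
\end{equation*}
Combine this with Lemma \ref{first_variation}, and let $s\to0$ and then $\epsilon\to0$.
\end{proof}

\subsection{The gradient estimate}

We call $\A$ \emph{energy dense} if $\inf_{a\in\A}\E(u-a)=0$ for all $u\in D(\E)_h$. A core is energy dense.

\begin{lemma}\label{EVI_consequences}
Assume that \eqref{EVI} holds for all $\rho,\sigma\in\D_0$ at finite distance. Then $\A$ is energy dense and \eqref{contraction} holds on $\D_0$.
\end{lemma}
\begin{proof}
Let $\rho\in\D_0$ and $N=\sup\{Q_\rho(a,\log\rho)\mid a\in\A,\ Q_\rho(a)\leq1\}$. We have $P_t\rho\geq(1-O(t))\rho$, so Lemma \ref{W_basic}(c), \eqref{nu} and \eqref{chain} give $\limsup_{t\to0}\W(\rho,P_t\rho)/t\leq N$. By the triangle inequality, \eqref{EVI} at $t=0$ implies
\begin{equation*}
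\Ent(\rho)-\Ent(\sigma)\leq N\W(\rho,\sigma)-\frac K2\W(\rho,\sigma)^2.
\end{equation*}
Take $\sigma=P_h\rho$, divide by $h$ and let $h\to0$. By \eqref{trace_diff} the left side tends to $\E(\log\rho,\rho)=Q_\rho(\log\rho)$, so $Q_\rho(\log\rho)\leq N^2$. Thus $\log\rho$ lies in the closure of $\A$ for the seminorm $Q_\rho^{1/2}$, which is equivalent to $\E^{1/2}$. For $x\in\Sm$ and small $h$, the density $(1+hx)/\tau(1+hx)$ belongs to $\D_0$, and $h^{-1}\partial\log(1+hx)\to\partial x$ by the chain rule. As $\Sm$ is dense in $D(\E)_h$, the first claim follows.

Let $\rho,\sigma\in\D_0$ have finite distance. The function $v(s,t)=\W(P_s\rho,P_t\sigma)^2$ is locally Lipschitz. Adding the two inequalities \eqref{EVI} gives $\partial_sv+\partial_tv\leq-2Kv$ wherever $v$ is differentiable. By the theorems of Rademacher and Fubini, $v(t,t+h)\leq e^{-2Kt}v(0,h)$ for a.e. $h>0$ and all $t$. Let $h\to0$.
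\end{proof}

For strongly local forms, a result similar to the next one was proved in \cite{AES16}.

\begin{proposition}\label{contraction_GE}
Assume that $\A$ is energy dense, $\Ent$ has regular sublevel sets, and \eqref{contraction} holds on $\D_0$. Then $\E$ satisfies $\GE(K,\infty)$.
\end{proposition}
\begin{proof}
Let $\rho\in\D_0$ and $x\in\Sm$ with $\nu=\L x\in\Sm$. Put
\begin{equation*}
N(x)=\sup\{\E(b,x)\mid b\in D(\E)_h,\ Q_\rho(b)\leq1\}<\infty.
\end{equation*}
For small $h$ and $r\in[0,h]$, the densities $\rho_r=\rho+r\nu$ lie in $\D_0$ and satisfy $\rho_r\geq(1-ch)\rho$, where $c=\norm\nu\norm{\rho^{-1}}$. By Lemma \ref{W_basic}(c) and \eqref{contraction}, the curve $r\mapsto P_t\rho_r$ is Lipschitz with constant $e^{-Kt}(1-ch)^{-1/2}N(x)$. It has bounded entropy, so it is admissible with this bound on its speed. For $a\in\A$ we get
\begin{equation*}
h\,\tau(aP_t\nu)\leq e^{-Kt}(1-ch)^{-1/2}N(x)\int_0^hQ_{P_t\rho_r}(a)^{1/2}\,dr.
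\end{equation*}
Dividing by $h$ and letting $h\to0$ gives $\E(P_ta,x)\leq e^{-Kt}N(x)Q_{P_t\rho}(a)^{1/2}$.

The elements $x$ considered here include $S_\delta^2\C$, so they are dense in $D(\E)_h$. Since $Q_\rho$ and $\E$ are equivalent, Hilbert space duality gives
\begin{equation*}
Q_\rho(P_ta)\leq e^{-2Kt}Q_{P_t\rho}(a).
\end{equation*}
This extends to $a\in D(\E)_h$ by energy density. It extends to $\rho\in\M_+$ by Proposition \ref{facts}(b), since $S_\delta\rho+\delta$ is a multiple of an element of $\D_0$ and converges boundedly to $\rho$ in $L^1$. Finally, for $\rho\in L^1_+$ apply it to $\rho\wedge n$ and use Proposition \ref{facts}(a).
\end{proof}

\section{Equivalence of the curvature conditions}\label{sec_main}

We now combine the previous two sections. Then we give two examples, which show that the regularity of the sublevel sets is needed in (iii) below and that the test algebra has to be enlarged.

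\begin{theorem}\label{main}
Let $\M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $\E$ be a quantum Dirichlet form for which $\tau$ is energy dominant. For $K\in\IR$ the following are equivalent.
\begin{itemize}
\item[(i)] $\E$ satisfies $\GE(K,\infty)$.
\item[(ii)] $\W$ is non-degenerate, $\Ent$ has regular sublevel sets, and $(P_t)$ is an $\EVI_K$ gradient flow of $\Ent$.
\item[(iii)] $\A$ is a core, $\Ent$ has regular sublevel sets, $(D(\Ent),\W)$ is geodesic, and $\Ent$ is strongly geodesically $K$-convex.
\item[(iv)] $\A$ is a core and $\Ent$ is $K$-convex along optimal curves.
\item[(v)] $\A$ is a core, $\Ent$ has regular sublevel sets, and $\W(P_t\rho,P_t\sigma)\leq e^{-Kt}\W(\rho,\sigma)$ for all $\rho,\sigma\in\D$ and $t\geq0$.
\end{itemize}
\end{theorem}
\begin{proof}
If (i) holds, then $\A$ is a core, and the other assertions follow from Theorem \ref{forward}, Lemma \ref{regular} and \eqref{contraction}.

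Under (iii), a geodesic in $D(\Ent)$ has bounded entropy by \eqref{convex}. It is therefore admissible and optimal, which gives (iv).

Under (iv), Lemma \ref{regular} and Proposition \ref{convex_EVI} show that the sublevel sets are regular and that \eqref{EVI} holds on $\D_0$. The same is true under (ii). In both cases (i) follows from Lemma \ref{EVI_consequences} and Proposition \ref{contraction_GE}. The latter also shows that (v) implies (i).
\end{proof}

By Remark \ref{comparison}, the equivalence of (i) and (ii) contains that of (W1) and (W2). In many cases the side conditions hold automatically.

\begin{corollary}\label{cor_bounded}
Assume that $\A$ is a core and that $\W$-convergent sequences converge weakly in $L^1$. This holds if $\L$ is bounded on $\M$. It also holds if $\E$ is the form of a locally finite weighted graph and the finitely supported functions are dense in $D(\E)$. Then each of the following is equivalent to $\GE(K,\infty)$:
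\begin{itemize}
\item the contraction estimate \eqref{contraction},
\item $(P_t)$ is an $\EVI_K$ gradient flow of $\Ent$,
\item $(D(\Ent),\W)$ is geodesic and $\Ent$ is strongly geodesically $K$-convex.
\end{itemize}
\end{corollary}
\begin{proof}
We have to show that the sublevel sets are regular. Let $a\in\A$ and $\rho\in\D$. By Theorem \ref{continuity}, the map $\eta\mapsto Q_\eta(a)$ is $\W$-upper semicontinuous. Almost shortest curves from $\rho$ to a nearby point stay in a small ball around $\rho$. Hence
\begin{equation*}
\limsup_{\sigma\to\rho}\frac{\abs{\tau(a(\sigma-\rho))}}{\W(\sigma,\rho)}\leq Q_\rho(a)^{1/2}.
\end{equation*}
An absolutely continuous curve is weakly continuous, hence measurable, and it satisfies $\abs{\frac d{dt}\tau(a\rho_t)}\leq\abs{\dot\rho_t}_\W Q_{\rho_t}(a)^{1/2}$ a.e. This proves regularity.

If $\L$ is bounded on $\M$, then $\Gamma(a)\in\M$ for all $a\in\M$, so $\A=\M_h$ and Lemma \ref{W_basic}(b) applies. On a locally finite graph, $\A$ contains the finitely supported real functions. So $\W$-convergence implies pointwise convergence, and $L^1$-convergence follows from Scheffé's lemma.
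\end{proof}

The idea of the next example goes back to Sturm \cite{Stu97}, who showed that a diffusion is not determined by its intrinsic metric.

\begin{example}[(W3) does not imply (W1)]\label{ex_torus}
On the flat torus $\IT^2$, choose a shortest segment between each pair of rational points. Their union is a null set, so it lies in an open set $U$ of measure less than $1/2$. Let $w=1$ on $U$ and $w=1/2$ elsewhere, and consider on $H^1(\IT^2)$ the forms
\begin{equation*}
\E(a)=\int w\abs{\nabla a}^2\,dx,\qquad\E^0(a)=\int\abs{\nabla a}^2\,dx.
\end{equation*}
Here $Q_\rho(a)=\int w\abs{\nabla a}^2\rho\,dx$, and both $\A+i\A$ and $\A_\AM$ are the algebra of Lipschitz functions. Thus $\A$ is a core and all standing assumptions of \cite[Theorem 7.12]{Wir18} hold. The transport metric of $\E^0$ is the Wasserstein distance $W_2$ \cite[Example 4.18]{Wir18}, so $W_2\leq\W\leq\sqrt2\,W_2$.

We claim that $\W=W_2$. Given $\rho,\sigma\in\D$ and $\epsilon>0$, choose a probability measure $\sum_jp_j\delta_{(x_j,y_j)}$ on finitely many pairs of rational points such that its marginals are within $\epsilon$ of $\rho$ and $\sigma$ in $W_2$ and its quadratic cost is at most $(W_2(\rho,\sigma)+\epsilon)^2$. Let $x_j+tv_j$ be the chosen segments. Take a smooth probability density $\varphi$ supported in so small a ball of radius at most $\epsilon$ around $0$ that
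\begin{equation*}
\rho_t=\sum_jp_j\varphi(\,\cdot-x_j-tv_j)
\end{equation*}
is supported in $U$ for all $t\in[0,1]$. Since $w=1$ on $U$, the Cauchy--Schwarz inequality gives $\norm{D\rho_t}^2\leq\sum_jp_j\abs{v_j}^2$. Hence $\W(\rho,\sigma)\leq W_2(\rho,\sigma)+(1+4\sqrt2)\epsilon$, which proves the claim.

The form $\E^0$ satisfies $\GE(0,\infty)$ and has the same metric and entropy as $\E$. By Theorem \ref{main}, $\E$ therefore satisfies (W3) with $K=0$. Suppose that $\E$ satisfied $\GE(K,\infty)$ for some $K$, which we may take to be nonpositive. Then the semigroups of $\E$ and $\E^0$ would both be $\EVI_K$ gradient flows of $\Ent$ for $W_2$. Such flows are unique \cite[Lemma 6.25]{Wir18}, so $\E=\E^0$. This is false, since $\IT^2\setminus U$ has positive measure. Hence $\E$ does not satisfy $\GE(K,\infty)$ for any $K\in\IR$.
\end{example}

\begin{example}[The gradient estimate does not imply regularity of the mean]\label{ex_graph}
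On $X=\{1,2,\dots\}$ let $\mu_x=2^{-x}$, $V_x=1+\frac1{12}\log x$ and $Z=\mu(1/V)$. Let $\tau$ be given by the probability measure $\mu/(ZV)$. Write $\iint$ for integration against $\mu\otimes\mu$ and $\nabla a=a_x-a_y$, and let
\begin{equation*}
\E(a)=\frac1{2Z}\iint(\nabla a)^2,\qquad D(\E)=\ell^2(X,\mu).
\end{equation*}
Then $\L a=V(a-\mu(a))$ and $Q_\rho(a)=\frac1{2Z}\iint\theta(\rho_x,\rho_y)(\nabla a)^2$. Since $\Gamma(a)\geq\frac12V\operatorname{Var}_\mu(a)$ and $V$ is unbounded, $\A_\AM$ consists of the constants. The metric of \cite{Wir18} therefore vanishes identically, and \eqref{EVI} fails for it.

We show that $\GE(0,\infty)$ holds nevertheless. By the approximation at the end of the proof of Proposition \ref{contraction_GE}, we may take $a$, $\rho$ and $1/\rho$ bounded. As $\mu(V)<\infty$, the function $s\mapsto ZQ_{P_s\rho}(P_{t-s}a)$ can be differentiated term by term, and we have to show that its derivative $B$ is nonnegative. Rename the functions at time $s$ as $\rho$ and $a$, and normalize them by $\mu(\rho)=1$ and $\mu(a)=0$. Let $\theta$ and its partial derivatives $\theta_1,\theta_2$ be evaluated at $(\rho_x,\rho_y)$. Using $\theta=\rho_x\theta_1+\rho_y\theta_2$, we find
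\begin{align*}
B&=2\iint V_x\theta\,a_x\nabla a+\iint V_x\theta_1(1-\rho_x)(\nabla a)^2\\
&=\iint V_x(\rho_y\theta_2+\theta_1)(\nabla a)^2+\iint\theta\,(V_x-V_y)a_x^2\\
&\geq\frac12\iint(\theta+\theta_1+\theta_2)(\nabla a)^2-\iint\theta\,(V_y-1)a_x^2.
\end{align*}
Let $\psi(s)=\theta(s\vee1,1)$. We use three elementary bounds.

First, $\theta+\theta_1+\theta_2\geq\psi(s)/2$ at every point $(s,t)$. Indeed, $\theta_1+\theta_2=\theta^2/(st)=(\sinh z/z)^2\geq1$ with $z=\frac12\log(s/t)$, which settles $s\leq1$. For $s>1$ note that $\theta(s,1/s)\geq\psi(s)/2$. If $t\geq1/s$, then $\theta(s,t)\geq\theta(s,1/s)$. If $t<1/s$, then $z>\log s$, so $(\sinh z/z)^2\geq\sinh z/z\geq\theta(s,1/s)$.

Second, $\theta(s,t)\leq\psi(s)\psi(t)$ by Chebyshev's integral inequality.

Third, $\psi(t)\log y\leq t+y$ for $y\geq1$, as one sees by distinguishing $t\geq y$ and $t\leq y$. Since $\sum_yy\mu_y=2$, this gives $\mu((V-1)\psi(\rho))\leq1/4$.

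As $\sum_y\mu_y(a_x-a_y)^2\geq a_x^2$, these bounds yield
\begin{equation*}
B\geq\frac14\mu(\psi(\rho)a^2)-\frac14\mu(\psi(\rho)a^2)=0.
\end{equation*}
So Theorem \ref{main} applies to this graph, while the logarithmic mean is not regular for $\E$.
\end{example}

\begin{remark}
The metric $\W$ depends only on the restriction of $\partial$ to $\A$, which is why a density condition appears in (iii)--(v). Example \ref{ex_torus} shows that the regularity of the sublevel sets cannot be dropped from (iii). Outside the situation of Corollary \ref{cor_bounded}, we do not know whether it can be dropped from (ii) or (v). We have also not treated infinite traces, or semigroups that are symmetric with respect to a non-tracial state.
\end{remark}

\end{document}
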